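\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\partial}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Hyperelliptic integrals modulo $p$: a short proof]
{A short proof of Varchenko's theorem\\
on hyperelliptic integrals modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations, hyperelliptic integrals, Cartier--Manin matrix,
Frobenius map}
\subjclass[2010]{13A35 (33C60, 32G20)}

\begin{abstract}
The KZ equations attached to hyperelliptic curves of genus $g$ have $g$
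independent polynomial solutions over $\F_p$. Varchenko showed that the
Taylor series of one complex solution, reduced modulo $p$, is built from
these $g$ solutions and from entries of the Cartier--Manin matrix. We
obtain this theorem, including its term-by-term form, by taking
coefficients in the identity $W=u^{(p-1)/2}W^p$, where $W=u^{-1/2}$ and
$u$ is a product of linear factors in independent variables. Lucas's
theorem and formulas for the Taylor coefficients are not needed. We also
correct a constant and a range of summation in the original statement.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Schechtman and Varchenko solved the KZ equations over $\C$ by
hypergeometric integrals \cite{SV1}, and later found polynomial solutions
over $\F_p$ \cite{SV2}. In \cite{V1} Varchenko compared the two
constructions when the integrals are hyperelliptic of genus $g$, in the
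spirit of Manin's work on the elliptic integral \cite{M}. The polynomial
solutions of \cite{SV2} then span a module of rank $g$. The main theorem
\cite[Theorem 7.3, Corollary 7.4, Theorem 7.5]{V1} describes the reduction
modulo $p$ of a distinguished complex solution $L$. It determines every
Taylor coefficient, splits the series into polynomials with disjoint
supports, and shows that these polynomials give generators of the module.

The proof in \cite{V1} computes the coefficients of three objects: the
series $L$, the rescaled polynomial solutions $K^m$, and the
Cartier--Manin matrix $(C^r_s)$. It converts all of them to central
binomial coefficients and matches them by Lucas's theorem. Slinkin and
Varchenko \cite{SlV} extend that method to the curves $y^q=f(x)$ by
generalizing Lucas's theorem. The crystalline approach of \cite{VV}
expresses flat sections near an ordinary smooth fiber through polynomial
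solutions, but does not give the coefficients of these expressions.

Our proof avoids the three computations and the matching. In suitable
variables the three objects are coefficients of $u^{-1/2}v$,
$u^{(p-1)/2}v$ and $u^{(p-1)/2}$, for one polynomial $u$ and one vector
$v$. The identity $u^{-1/2}=u^{(p-1)/2}(u^{-1/2})^p$ then reads
\[
L(\la)\equiv\pm\sum_{r=0}^{g-1}F_r(\la^p)K^r(\la),
\qquad
F_s(\la)\equiv\pm\sum_{r=0}^{g-1}F_r(\la^p)C^r_s(\la),
\]
where $F_0,\dots,F_{g-1}$ are periods of the holomorphic differentials.
The theorem follows by substituting the second formula repeatedly into
the first.

The device itself is old. Writing $1/y=y^{p-1}/y^p$ is the usual way to
compute the Cartier operator of a hyperelliptic curve, see \cite{AH}.
Taking coefficients of a product with a $p$-th power is a standard source
of Lucas-type congruences \cite{RZ,HS} and of relations between periods
and Cartier matrices \cite{BV,B}. The closest earlier result is in
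\cite[Section 8]{V2}, where polynomial solutions modulo $p^s$ are reduced
modulo $p$ by means of products of Cartier--Manin matrices. Our
contribution is to apply the device directly to the integrand of $L$, in
variables for which the support of $u^{(p-1)/2}$ is a cube. The
admissibility conditions of \cite{V1} are read off from that cube.

\smallskip
Section \ref{sec KZ} recalls the equations and their polynomial solutions,
with proofs. Section \ref{sec CM} introduces the Cartier--Manin matrix and
the new variables. Section \ref{sec comp} proves the main theorem
(Theorems \ref{thm main} and \ref{thm sol}) and explains the two
corrections to its statement. No result of the papers cited above is used
in the proofs.

\section{KZ equations}
\label{sec KZ}

\subsection{Notation and equations}
Fix an integer $g\geq1$ and a prime $p\geq 2g+1$. Put
\[
n=2g+1,\qquad h=(p-1)/2,\qquad \eps=(-1)^h,
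\]
so that $h\geq g$. We write $[t^d]A$ for the coefficient of $t^d$ in $A$.
The \emph{support} of a scalar or vector power series is the set of
exponents of its nonzero terms. The only property of binomial coefficients
modulo $p$ that we need is that $\binom ei\ne0$ in $\F_p$ for
$0\leq i\leq e<p$.

The KZ equations for a vector $I=(I_1,\dots,I_n)$ of functions of
$z=(z_1,\dots,z_n)$ are
\begin{equation}
\label{KZ}
\frac{\der I}{\der z_i}=\frac12\sum_{j\ne i}
\frac{\Omega^{(i,j)}}{z_i-z_j}\,I,\quad i=1,\dots,n,
\qquad I_1+\dots+I_n=0,
\end{equation}
where $\Omega^{(i,j)}+1$ is the transposition of the $i$-th and $j$-th
coordinates. Their classical solutions over $\C$ are the periods
$I_j=\int_\gamma \frac{dt}{(t-z_j)y}$ of the curve
$y^2=\prod_i(t-z_i)$. The solutions in $\F_p[z]^n$ form a module over
$\F_p[z^p]=\F_p[z_1^p,\dots,z_n^p]$.

\subsection{Solutions $I^m(z)$ over $\F_p$}
Let $\Phi_p=\prod_{i=1}^n(t-z_i)^h\in\F_p[t,z]$, and let $P(t,z)$ be the
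vector with coordinates $P_j=\Phi_p/(t-z_j)$. Define
\[
I^m(z)=[t^{(g-m)p-1}]\,P(t,z),\qquad m=0,\dots,g-1.
\]
Since $\deg_tP=nh-1=(gp-1)+(h-g)$, we have $[t^{lp-1}]P=0$ for $l>g$.

\begin{thm}[{\cite{SV2}, \cite[Theorem 3.1]{V1}}]
\label{thm rank}
The vectors $I^0,\dots,I^{g-1}$ satisfy \eqref{KZ} and are linearly
independent over $\F_p[z^p]$.
\end{thm}

\begin{proof}
We repeat the original arguments in brief. As $h=-1/2$ in $\F_p$,
\[
\sum_jP_j=-2\,\frac{\der\Phi_p}{\der t},
\qquad
\frac{\der P_j}{\der z_i}=\frac12\,\frac{P_i-P_j}{z_i-z_j}\quad(j\ne i).
\]
A derivative in $t$ contains no power $t^{lp-1}$, so $\sum_jI^m_j=0$. The
second identity gives all coordinates of the $i$-th equation in
\eqref{KZ} except the $i$-th. That one follows because both sides of the
equation have coordinate sum zero.

By the binomial formula, every power $t^d$ with $0\leq d\leq nh-1$ occurs
in $P_1$. Hence $I^m_1\neq0$. This polynomial is homogeneous of degree
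$h-g+mp$ and has degree less than $p$ in each variable. The monomials with
all exponents less than $p$ form a basis of $\F_p[z]$ over $\F_p[z^p]$,
and the $I^m_1$ involve disjoint sets of them. So the $I^m_1$ are
independent.
\end{proof}

Let $\mathcal M_{g,p}$ be the free $\F_p[z^p]$-module with basis
$I^0,\dots,I^{g-1}$.

\subsection{Solutions $J^m(z)$}
Put $J^m(z)=[t^{(g-m)p-1}]\,P(t+z_1,z)$.

\begin{lem}[{\cite[Section 5.2]{V1}}]
\label{lem J}
The vectors $J^0,\dots,J^{g-1}$ form a basis of $\mathcal M_{g,p}$.
\end{lem}

\begin{proof}
For $0\leq b<p$, the polynomial
$(t+z_1)^{qp+b}=(t^p+z_1^p)^q(t+z_1)^b$ has terms with exponent of $t$
congruent to $-1$ modulo $p$ only if $b=p-1$, and then their sum is
$(t^p+z_1^p)^qt^{p-1}$. Therefore
$J^m=\sum_{l=0}^m\binom{g-m-1+l}{l}z_1^{lp}I^{m-l}$, which is a
unitriangular change of basis.
\end{proof}

\section{Cartier--Manin matrix}
\label{sec CM}

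\subsection{Polynomials $C^r_s$ and $K^r$}
Let $\la=(\la_3,\dots,\la_n)$ be independent variables, and let
\[
f=x(x-1)\prod_{i=3}^n(x-\la_i),
\qquad
v=\Big(1,\frac x{x-1},\frac x{x-\la_3},\dots,\frac x{x-\la_n}\Big).
\]
For $r\in\Z$ and $0\leq s\leq g$, define over $\F_p$
\[
C^r_s(\la)=[x^{(g-r)p-1}]\,x^{g-s-1}f^h,
\qquad
K^r(\la)=[x^{(g-r)p-1}]\,x^{-1}f^hv .
\]
The matrix $(C^r_s)_{r,s=0}^{g-1}$ is the \emph{Cartier--Manin matrix} of
the curve $y^2=f$. The vectors $K^m$ are the solutions $J^m$ rescaled.
Indeed, for $\la_i=\la_i(z):=(z_i-z_1)/(z_2-z_1)$ we have
$P((z_2-z_1)x+z_1,z)=(z_2-z_1)^{nh-1}x^{-1}f^hv$, and so
\begin{equation}
\label{JK}
J^m(z)=(z_2-z_1)^{h-g+mp}K^m(\la(z)),\qquad m=0,\dots,g-1.
\end{equation}
For $\ell=(\ell_3,\dots,\ell_n)$ write $|\ell|=\sum\ell_i$ and
$\la^\ell=\prod\la_i^{\ell_i}$. Let $C^r_{s;\ell}(\la)$ and
$K^r_\ell(\la)$ be the terms of $C^r_s$ and $K^r$ proportional to
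$\la^\ell$. For an integer $q$ write $\la^q=(\la_3^q,\dots,\la_n^q)$.

\subsection{Change of variables}
Put $w_i=\la_i/x$ and
\[
u=(1-x)(1-w_3)\cdots(1-w_n).
\]
Then $f=-x^{2g}u$ and
$v=\big(1,\frac{-x}{1-x},\frac1{1-w_3},\dots,\frac1{1-w_n}\big)$.
The symbol $[x^d]$ will always be taken with $\la$ fixed. Since
$x^ew^\ell=x^{e-|\ell|}\la^\ell$, it is defined on all power series in
$x,w$:
\begin{equation}
\label{coef}
[x^d]\sum_{e,\ell}A_{e,\ell}\,x^ew^\ell
=\sum_\ell A_{|\ell|+d,\,\ell}\,\la^\ell ,
\end{equation}
where $A_{e,\ell}=0$ for $e<0$. From $f^h=\eps x^{gp-g}u^h$ we get
\begin{equation}
\label{CK}
C^r_s=\eps\,[x^{s-rp}]\,u^h,\qquad K^r=\eps\,[x^{g-rp}]\,u^hv .
\end{equation}
For integers $r,s$, let
\[
\Delta^r_s=\big\{\ell\in\{0,\dots,h\}^{2g-1}\ \big|\
0\leq|\ell|+s-rp\leq h\big\}.
\]

\begin{lem}
\label{lem supp}
Let $r\in\Z$ and $0\leq s\leq g$. The supports of $C^r_s$ and $K^r$ are
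$\Delta^r_s$ and $\Delta^r_g$, respectively. If $\ell\in\Delta^r_s$, then
$r=\lfloor(|\ell|+s)/p\rfloor$ and $0\leq r<g$.
\end{lem}

\begin{proof}
As a polynomial in $x,w$ over $\F_p$, the first coordinate $u^h$ of $u^hv$
has as its support the whole cube $\{0,\dots,h\}^{2g}$. The other
coordinates are polynomials supported in this cube. Now \eqref{coef} and
\eqref{CK} give the first claim. The second holds because $h<p$ and
$0\leq|\ell|+s\leq(2g-1)h+g=gp-h$.
\end{proof}

\section{Comparison of solutions over $\C$ and $\F_p$}
\label{sec comp}

\subsection{Distinguished solution}
The \emph{distinguished solution} of \eqref{KZ} over $\C$ is the period
$(z_2-z_1)^{-1/2-g}L(\la(z))$, where
\[
L(\la)=\frac{-1}{2\pi}\int_{|x|=1/2}\frac{v}{\sqrt f}\,\frac{dx}x
=\sum_kL_k\la^k,
\qquad |\la_i|<1/2,
\]
and the circle is positively oriented. Recall that
\[
(1-T)^{-1/2}=\sum_{e\geq0}c_eT^e,\qquad c_e=4^{-e}\binom{2e}e .
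\]
Let $W=u^{-1/2}\in\Z[\frac12][[x,w]]$ be the product of these series for
$T=x,w_3,\dots,w_n$. The series $W$ and $Wv$ converge absolutely and
uniformly on the circle. We take the branch
$1/\sqrt f=\sqrt{-1}\,x^{-g}W$, which gives $L$ the same sign as in
\cite{V1}. Termwise integration yields
\[
L=[x^g]\,Wv .
\]
We also introduce the scalar series
\[
F_r=[x^r]\,W,\qquad r\in\Z .
\]
By \eqref{coef}, $L$ and $F_r$ have coefficients in $\Z[\frac12]$, and
$F_r(0)=c_r$ for $r\geq0$. \emph{From now on all series are reduced modulo
$p$.} Note that $c_r\ne0$ in $\F_p$ for $0\leq r<g$, since $2r<p$.

\subsection{Reduction modulo $p$}

\begin{lem}
\label{lem Frob}
For $s=0,\dots,g-1$, we have
\begin{equation}
\label{Frob}
L(\la)=\eps\sum_{r=0}^{g-1}F_r(\la^p)\,K^r(\la),
\qquad
F_s(\la)=\eps\sum_{r=0}^{g-1}F_r(\la^p)\,C^r_s(\la).
\end{equation}
\end{lem}

\begin{proof}
In $\F_p[[x,w]]$ we have $uW^2=1$ and $W^p=W(x^p,w^p)$. Hence
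\[
W=(uW^2)^h\,W=u^h\,W^p=u^h\sum_{r\in\Z}F_r(\la^p)\,x^{rp}.
\]
Multiply by $v$ and take $[x^g]$, or just take $[x^s]$. By \eqref{CK}
this gives \eqref{Frob} with sums over $r\in\Z$. By Lemma \ref{lem supp},
the summands vanish unless $0\leq r<g$.
\end{proof}

For $a\geq0$, let $M_a$ be the set of integer sequences
$\vec m=(m_0,\dots,m_{a+1})$ with $m_0=g$ and $0\leq m_j<g$ for $j\geq1$.
Let $M=\bigcup_aM_a$. For $\vec m\in M_a$ put
\begin{equation}
\label{Kvec}
K_{\vec m}(\la)=\eps^{a+1}c_{m_{a+1}}
\Big(\prod_{j=1}^aC^{m_{j+1}}_{m_j}(\la^{p^j})\Big)K^{m_1}(\la).
\end{equation}

\begin{cor}
\label{cor trunc}
The sum of the terms $L_k\la^k$ with all $k_i<p^{a+1}$ equals
$\sum_{\vec m\in M_a}K_{\vec m}$.
\end{cor}

\begin{proof}
Substituting the second formula of \eqref{Frob} into the first $a$ times,
we get
\[
L(\la)=\eps^{a+1}\sum_{\vec m\in M_a}F_{m_{a+1}}(\la^{p^{a+1}})
\Big(\prod_{j=1}^aC^{m_{j+1}}_{m_j}(\la^{p^j})\Big)K^{m_1}(\la).
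\]
Modulo $\la_3^{p^{a+1}},\dots,\la_n^{p^{a+1}}$, the factor
$F_{m_{a+1}}(\la^{p^{a+1}})$ becomes $c_{m_{a+1}}$. The resulting
polynomials $K_{\vec m}$ have degree at most $h(1+p+\dots+p^a)<p^{a+1}$
in each variable.
\end{proof}

\subsection{Coefficients and decomposition of $L(\la)$}
Write $k\in\Z_{\geq0}^{2g-1}$ in base $p$,
\[
k=k^0+k^1p+\dots+k^ap^a,\qquad k^j\in\{0,\dots,p-1\}^{2g-1},
\]
with $a\geq0$ as small as possible. We call $a$ the \emph{height} of $k$.
As in \cite{V1}, the \emph{shift coefficients} of $k$ are
\[
m_0=g,\qquad m_{j+1}=\lfloor(|k^j|+m_j)/p\rfloor,\quad j=0,\dots,a,
\]
and $k$ is \emph{admissible} if all the digits $k^j_i$ and all the
remainders $|k^j|+m_j-m_{j+1}p$ are at most $h$. In other words, $k$ is
admissible if
\begin{equation}
\label{adm}
k^j\in\Delta^{m_{j+1}}_{m_j}\qquad\text{for } j=0,\dots,a.
\end{equation}
In this case $(m_0,\dots,m_{a+1})\in M_a$, by Lemma \ref{lem supp} and
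induction on $j$.

For $\vec m\in M_0$ put $K^\circ_{\vec m}=K_{\vec m}$. For $\vec m\in M_a$
with $a\geq1$, define $K^\circ_{\vec m}$ by \eqref{Kvec} with the constant
term of the factor $C^{m_{a+1}}_{m_a}(\la^{p^a})$ deleted.

\begin{thm}
\label{thm main}
The following statements hold over $\F_p$.
\begin{enumerate}
\item[(i)] The coefficient $L_k$ is nonzero exactly when $k$ is
admissible.
\item[(ii)] If $k$ is admissible, of height $a$ and with shift
coefficients $m_0,\dots,m_{a+1}$, then
\begin{equation}
\label{term}
L_k\la^k=\eps^{a+1}c_{m_{a+1}}
\Big(\prod_{j=1}^aC^{m_{j+1}}_{m_j;\,k^j}(\la^{p^j})\Big)
K^{m_1}_{k^0}(\la).
\end{equation}
\item[(iii)] The polynomials $K^\circ_{\vec m}$, $\vec m\in M$, have
pairwise disjoint supports, and
\[
L(\la)=\sum_{\vec m\in M}K^\circ_{\vec m}(\la).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ have height $a$, and let $\vec m\in M_a$ be arbitrary. The
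polynomials $C^r_s$ and $K^r$ have degree less than $p$ in each variable.
By uniqueness of base $p$ expansions, the $\la^k$-term of $K_{\vec m}$ is
therefore the right-hand side of \eqref{term}. By Lemma \ref{lem supp},
this term is nonzero exactly when \eqref{adm} holds, and \eqref{adm}
forces $\vec m$ to be the sequence of shift coefficients of $k$. So
$\la^k$ occurs in exactly one $K_{\vec m}$, $\vec m\in M_a$, if $k$ is
admissible, and in none otherwise. Corollary \ref{cor trunc} now gives
(i) and (ii).

For $a\geq1$, deleting the constant term of the factor with $j=a$ removes
exactly the terms whose digit $k^a$ is zero. Thus, for every $a\geq0$ and
$\vec m\in M_a$, the polynomial $K^\circ_{\vec m}$ is the part of
$K_{\vec m}$ of height $a$. We have just seen that these parts have
disjoint supports and add up to the part of $L$ of height $a$. Summation
over $a$ gives (iii).
\end{proof}

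\subsection{Solutions $J_{\vec m}(z)$}
For $\vec m\in M_a$ put
\[
d=h(1+p+\dots+p^a)-g+m_{a+1}p^{a+1},
\]
\[
J_{\vec m}(z)=(z_2-z_1)^{d}K_{\vec m}(\la(z)),
\qquad
J^\circ_{\vec m}(z)=(z_2-z_1)^{d}K^\circ_{\vec m}(\la(z)).
\]

\begin{thm}
\label{thm sol}
The vectors $J_{\vec m}$, $\vec m\in M$, lie in $\F_p[z]^n$, satisfy
\eqref{KZ}, and span $\mathcal M_{g,p}$ over $\F_p[z^p]$. The same is true
of the vectors $J^\circ_{\vec m}$.
\end{thm}

\begin{proof}
We have $d=\sum_{j=0}^ad_jp^j$ with $d_j=h-m_j+m_{j+1}p$. By \eqref{JK},
\[
J_{\vec m}=\eps^{a+1}c_{m_{a+1}}
\prod_{j=1}^a\Big((z_2-z_1)^{d_j}C^{m_{j+1}}_{m_j}(\la(z))\Big)^{p^j}
\cdot J^{m_1}.
\]
By Lemma \ref{lem supp}, $C^{m_{j+1}}_{m_j}$ has total degree at most
$d_j$. Hence each bracket is a polynomial in $z$, also after a constant
term of $C^{m_{j+1}}_{m_j}$ is deleted. So $J_{\vec m}$ and
$J^\circ_{\vec m}$ lie in $\F_p[z^p]\,J^{m_1}\subset\mathcal M_{g,p}$.
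Finally, the vectors $J_{(g,m)}=J^\circ_{(g,m)}=\eps c_mJ^m$ span
$\mathcal M_{g,p}$ by Lemma \ref{lem J}.
\end{proof}

\subsection{Relation to the original formulas}
The proof is complete. It remains to compare our statements with those
printed in the arXiv version of \cite{V1}.

There the terms are given by closed formulas, which can be recovered as
follows. Let $\alpha$ be $h\in\F_p$ or $-1/2$. Then
$\frac{-T}{1-T}(1-T)^\alpha=-2T\frac{d}{dT}(1-T)^\alpha$ and
$\frac1{1-T}=1+\frac T{1-T}$. So multiplying $u^h$ or $W$ by $v$
multiplies its $x^ew^\ell$-term by $(1,-2e,2\ell_3+1,\dots,2\ell_n+1)$.
With $V_\ell=(1,-2|\ell|-2g,2\ell_3+1,\dots,2\ell_n+1)$, formula
\eqref{coef} gives
\begin{gather*}
C^r_{s;\ell}=(-1)^{h+rp-s}\binom h{|\ell|+s-rp}
\prod_{i=3}^n\binom h{\ell_i}\,\la^\ell,
\\
K^r_\ell=C^r_{g;\ell}\,V_\ell,
\qquad
L_k=c_{|k|+g}\,c_{k_3}\cdots c_{k_n}V_k .
\end{gather*}
These are the formulas of \cite{V1}. Thus parts (i) and (ii) of Theorem
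\ref{thm main} are Theorem 7.3 of \cite{V1}, part (iii) is Corollary 7.4,
and Theorem \ref{thm sol} is Theorem 7.5, subject to two necessary
corrections.

\smallskip
\emph{The constant.} In place of our $\eps^{a+1}c_{m_{a+1}}$, the constant
printed in \cite{V1} is $\eps^a\binom{2m_{a+1}}{m_{a+1}}$. It lacks the
factor $\eps\,4^{-m_{a+1}}$. For $g=1$, $p=3$, $k=3$, we have
\[
K^0=(1,1,1),\qquad C^0_0=-1-\la_3,\qquad
L_k=\tfrac{175}{2048}(1,-8,7)\equiv-(1,1,1),
\]
while the printed constant gives $(1,1,1)$. For $g=2$, $p=5$, $k=(1,1,1)$,
the first coordinate of $L_k$ is $\frac{63}{2048}\equiv1$, while the
printed constant gives $4$. The missing factor is nonzero, so Theorem
\ref{thm sol} proves \cite[Theorem 7.5]{V1} as printed.

\smallskip
\emph{The leading digit.} Corollary 7.4 of \cite{V1} is stated with the
full products $K_{\vec m}$ instead of $K^\circ_{\vec m}$. But each of the
infinitely many products $K_{(g,0,\dots,0)}$ has a nonzero constant term,
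so their supports meet and their sum is undefined. Passing to
$K^\circ_{\vec m}$ restores the condition $k^a\ne0$ under which
\cite[Theorem 7.3]{V1} is stated. By Lemma \ref{lem supp}, this changes
$K_{\vec m}$ only when $a\geq1$ and $m_{a+1}=0$. The correct statement
for the full products is Corollary \ref{cor trunc}.

\end{document}
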